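\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremA}{Theorem}
\newtheorem{corollaryA}[theoremA]{Corollary}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\g}{\langle \cdot, \cdot \rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Height estimates for Killing graphs with the optimal exponent]{Height estimates for Killing graphs with the optimal exponent and no a priori bound}
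\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the height of a Killing graph with constant weighted mean curvature and boundary in a slice, over a possibly unbounded domain. Impera, de Lira, Pigola and Setti obtained such a bound for graphs of bounded height over domains of quadratic volume growth, with constant $e^{2t}$, where $t$ is the oscillation of the logarithm of the length of the Killing field. We remove the boundedness assumption in every dimension, allow exponential volume growth below an explicit rate, and lower the constant to $2e^{t}-1$. In particular, a graph with constant mean curvature $H\ne0$ and zero boundary values, over any domain of a complete manifold with non-negative Ricci curvature, has height at most $1/|H|$. Examples show that the exponent is optimal in each dimension, and that under our hypotheses the constant and the growth rate are optimal as the dimension tends to infinity.
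\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $(P,\g_P)$ be a complete, connected Riemannian manifold of dimension $n\geq2$, let $\psi\in C^\infty(P)$, and let $M=P\times_{e^{-\psi}}\R$ carry the metric
\[
\g_M=\g_P+e^{-2\psi}\dd s\otimes \dd s .
\]
Then $Y=\partial_s$ is a Killing field of length $e^{-\psi}$, orthogonal to the slices $P\times\{s\}$. Let $\Omega\subset P$ be a domain with $\partial\Omega\neq\emptyset$. It may be unbounded, and its boundary need not be regular. Following \cite{DHL}, the \emph{Killing graph} of $u\in C^\infty(\Omega)\cap C^0(\bar\Omega)$ is
\[
\Sigma=\{(x,u(x)):x\in\Omega\}\subset M .
\]
We identify functions on $\Sigma$ with functions on $\Omega$, and orient $\Sigma$ by the upward normal
\[
\CN=\frac{e^{2\psi}Y-\nabla^Pu}{W},\qquad W=\sqrt{e^{2\psi}+|\nabla^Pu|^2}.
\]
The mean curvature is $H=-\frac1n\div^\Sigma\CN$, so an upper hemisphere has $H<0$. We ask how high $\Sigma$ can rise when $u=0$ on $\partial\Omega$.\medskip

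Suppose first that $\psi\equiv0$ and that $H<0$ is constant. The estimate $0\le u\le 1/|H|$ goes back to E. Heinz, \cite{He}, and J. Serrin, \cite{Se}, for bounded planar domains; see \cite{HLR} for curved bases. It was proved on unbounded planar domains by A. Ros and H. Rosenberg, \cite{RR}. D. Impera, S. Pigola and A.G. Setti, \cite{IPS}, obtained it when $\Ric^P\ge0$, the volume growth is quadratic, and $u$ is known to be bounded. When the sectional curvature is non-negative and $n\le 4$, boundedness follows from the radius estimate for stable hypersurfaces in \cite{ENR}. The introduction of \cite{ILPS} records as unknown whether it holds in higher dimensions. Related later work includes the gradient estimates of \cite{CMR}, which depend on the slope of $u$ along $\partial\Omega$, and the results of \cite{Wa,Ni} on complete stable hypersurfaces in space forms.\medskip

For non-constant $\psi$, the problem was placed in the setting of weighted manifolds by D. Impera, J.H. de Lira, S. Pigola and A.G. Setti, \cite{ILPS}. A subscript $f$ on a volume or a volume element means that the Riemannian measure is multiplied by $e^{-f}$. We write $\div_fZ=e^f\div(e^{-f}Z)$ and $\Delta_f=\div_f\nabla$. The weighted mean curvature of $\Sigma$ and the Bakry-\'Emery Ricci tensor of $M$ are
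\[
H_\psi=H+\frac1n\langle\nabla^M\psi,\CN\rangle,\qquad \Ric^M_\psi=\Ric^M+\Hess^M\psi .
\]
The main theorem of \cite{ILPS} concerns graphs over smooth domains, with zero boundary values and constant $H_\psi<0$. It assumes that $\psi$ and $ue^{-\psi}$ are bounded on $\Omega$, that $\vol_\psi(\Omega\cap B^P_R)=O(R^2)$, and that $\Ric^M_\psi\ge0$ near $\Omega\times\R$. Its conclusion is
\begin{equation}\label{old}
0\le ue^{-\psi}\le \frac{e^{2\,\osc_\Omega\psi}}{|H_\psi|},\qquad \osc_\Omega\psi=\sup_\Omega\psi-\inf_\Omega\psi .
\end{equation}
For $n=2$ the bound on $ue^{-\psi}$ is shown there to be automatic. The last remark of that paper suggests that graphs without rotational symmetry may account for the factor $2$ in the exponent. We know of no later improvement of \eqref{old}.

Our main result weakens each of these hypotheses and shows that the right exponent is $1$. Set
\[
\beta_n=\frac{4n}{1+\sqrt{4n+13}},\qquad
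F(\tau)=\begin{cases}\tau & 0\le \tau\le1,\\ 2-1/\tau & \tau\ge1.\end{cases}
\]

\begin{theoremA}\label{thA}
Let $\Sigma\subset M$ be the Killing graph of $u\in C^\infty(\Omega)\cap C^0(\bar\Omega)$, with $u=0$ on $\partial\Omega$ and $H_\psi\equiv\mathrm{const}<0$. Suppose that:
\begin{enumerate}
\item[(a)] $\psi^*:=\sup_\Omega\psi<+\infty$;
\item[(b)] $\displaystyle\liminf_{R\to+\infty}\frac{1}{R}\log\vol_{2\psi}\big(\Omega\cap B^P_R(o)\big)<\beta_n|H_\psi|$ for some $o\in P$;
\item[(c)] $\Ric^M_\psi(\CN,\CN)\ge0$ along $\Sigma$.
\end{enumerate}
Then
\begin{equation}\label{angle}
0\le u\le \frac{e^{\psi^*}}{|H_\psi|}\,F\big(e^{\psi^*}\langle Y,\CN\rangle\big).
\end{equation}
In particular $u<2e^{\psi^*}/|H_\psi|$, and
\begin{equation}\label{new}
0\le u(x)e^{-\psi(x)}\le\frac{2e^{\psi^*-\psi(x)}-1}{|H_\psi|}\le\frac{2e^{\osc_\Omega\psi}-1}{|H_\psi|}\qquad\text{for all }x\in\Omega.
\end{equation}
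\end{theoremA}

The hypotheses of \cite{ILPS} imply (a)--(c), and $2e^t-1<e^{2t}$ for every $t>0$. If the curvature condition holds on all of $M$, the volume assumption can be omitted.

\begin{corollaryA}\label{corB}
Let $\Ric^M_\psi\ge0$ on $M$. Then \eqref{angle} and \eqref{new} hold for every Killing graph with zero boundary values and constant $H_\psi<0$ over a domain on which $\psi$ is bounded above.

In particular, if $P$ is complete with $\Ric^P\ge0$, every graph in $P\times\R$ with zero boundary values and constant mean curvature $H<0$ satisfies
\[
0\le u\le 1/|H| .
\]
\end{corollaryA}

The last statement answers the boundedness question above in all dimensions, with the constant of the hemisphere. Our third result describes the sharpness of Theorem \ref{thA}.

\begin{theoremA}\label{thC}
Fix $t>0$ and $\eps>0$. There are Killing graphs over smooth domains, smooth up to the boundary, with zero boundary values and constant $H_\psi<0$, of each of the following kinds.
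\begin{enumerate}
\item[(i)] For every $n\ge2$: $\Omega$ is a ball, $\osc_\Omega\psi\le t$, $\Ric^M_\psi\ge0$ near $\bar\Omega\times\R$ (on all of $M$ if $n\ge3$), and
\[
|H_\psi|\max\, ue^{-\psi}>e^t-\eps .
\]
\item[(ii)] For every large $n$: $\Omega$ is a ball, $\osc_\Omega\psi\le t$, condition {\rm(c)} holds, and
\[
|H_\psi|\max\, ue^{-\psi}>2e^t-1-\eps .
\]
\item[(iii)] For every large $n$: $\psi\equiv0$, $\Ric^P\ge0$ near $\bar\Omega$,
\[
\limsup_{R\to+\infty}\frac1R\log\vol\big(\Omega\cap B^P_R(o)\big)\le(1+\eps)\beta_n|H| ,
\]
and $u$ is unbounded above.
\end{enumerate}
\end{theoremA}

By (i), the exponent in \eqref{new} is optimal in each dimension, even under the hypotheses of \cite{ILPS}. By (ii), $2e^t-1$ is the best dimension-free constant in Theorem \ref{thA}, for every bound $t$ on the oscillation. By (iii), assumption (b) cannot be deleted, and the rate $\beta_n\sim2\sqrt n$ is asymptotically optimal.

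One question is left open. When the whole tensor $\Ric^M_\psi$ is non-negative over $\Omega$, we do not know whether $2e^t-1$ can be replaced by $e^t$. In that case we prove the further bound $(2-e^{-1/2-4/n})e^t$; see Proposition \ref{prop-full}.\medskip

As in \cite{ILPS}, the proof combines the height with the Jacobi field $v=\langle Y,\CN\rangle$. There are two new ingredients. The first is to use $F(v)$ in place of $v$. The inequality $v\le|Y|$ leaves just enough room for this, and the boundedness of $F$ gives the better exponent. The second is a lower bound for the spectrum of $-\Delta^\Sigma_\psi$. This needs more than the usual inequality $|A|^2\ge nH^2$ for the second fundamental form, since $H$ may vanish although $H_\psi$ does not. The spectral bound then replaces both parabolicity and boundedness. Comparing stability with volume growth is a known method for complete hypersurfaces; see \cite{AdC,INS}.\medskip

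The paper has three sections.\smallskip

\noindent Section \ref{sec-pot} gives a growth estimate for subharmonic functions on weighted manifolds with a spectral gap.\smallskip

\noindent Section \ref{sec-height} establishes the differential inequalities and the volume bound on $\Sigma$, and deduces Theorem \ref{thA} and Corollary \ref{corB}.\smallskip

\noindent Section \ref{sec-ex} is devoted to the examples of Theorem \ref{thC}.

\section{Potential theory on weighted manifolds with a spectral gap}\label{sec-pot}

In this section $S$ is a Riemannian manifold without boundary, possibly incomplete, and $f\in C^\infty(S)$. All integrals are taken with respect to $\dd S_f$. We say that $S_f$ has \emph{spectral gap} $\lambda>0$ if
\[
\lambda\int\zeta^2\le\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in\Lip_c(S).
\]
A locally Lipschitz function $\varphi$ is \emph{$f$-subharmonic} if $\int\langle\nabla\varphi,\nabla\zeta\rangle\le0$ whenever $0\le\zeta\in\Lip_c(S)$.

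Both results below use classical arguments: Barta's trick, and exponential weights as in \cite{Br,LW1}. We give the proofs because we need them on incomplete manifolds.

\begin{lemma}\label{lem-barta}
Let $0<\kappa<1$ and $K>0$. If a smooth function $v>0$ satisfies
\[
-\frac{\Delta_fv}{v}+\kappa|\nabla\log v|^2\ge K,
\]
then $S_f$ has spectral gap $(1-\kappa)K$.
\end{lemma}

\begin{proof}
The function $g=v^{1-\kappa}$ satisfies $-\Delta_fg\ge(1-\kappa)Kg$. Hence, for $\zeta\in\Lip_c(S)$,
\[
(1-\kappa)K\int\zeta^2\le\int\Big\langle\nabla g,\nabla\frac{\zeta^2}{g}\Big\rangle=\int|\nabla\zeta|^2-\int|\nabla\zeta-\zeta\nabla\log g|^2 .\qedhere
\]
\end{proof}

For $a>0$ and $R>1$ we shall use the cut-off function
\begin{equation}\label{cutoff}
\eta_{a,R}(\tau)=\begin{cases}e^{-a\tau}& \tau\le R-1,\\ e^{-a(R-1)}(R-\tau)_+&\tau\ge R-1.\end{cases}
\end{equation}

\begin{proposition}\label{prop-growth}
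Let $S_f$ have spectral gap $\lambda$, and let $\varrho\ge0$ be locally Lipschitz with $|\nabla\varrho|\le1$. Let $\varphi$ be $f$-subharmonic and positive somewhere. If $\mathrm{supp}\,\varphi_+\cap\{\varrho\le R\}$ is compact for every $R$, then
\[
\liminf_{R\to+\infty}\frac1R\log\int_{\{\varrho<R\}}\varphi_+^2\ \ge\ 2\sqrt\lambda .
\]
\end{proposition}

\begin{proof}
Let $0<a<\sqrt\lambda$ and $\eta=\eta_{a,R}(\varrho)$. Both $\eta\varphi_+$ and $\eta^2\varphi_+$ belong to $\Lip_c(S)$, so
\[
\lambda\int\eta^2\varphi_+^2\le\int|\nabla(\eta\varphi_+)|^2=\int\langle\nabla\varphi,\nabla(\eta^2\varphi_+)\rangle+\int\varphi_+^2|\nabla\eta|^2\le\int\varphi_+^2|\nabla\eta|^2 .
\]
By \eqref{cutoff} this gives
\[
(\lambda-a^2)\int_{\{\varrho\le R-1\}}e^{-2a\varrho}\varphi_+^2\le e^{-2a(R-1)}\int_{\{\varrho<R\}}\varphi_+^2 .
\]
The left hand side is non-decreasing in $R$ and eventually positive. The lower limit in the statement is therefore at least $2a$. Let $a\to\sqrt\lambda$.
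\end{proof}

\section{The estimates for Killing graphs}\label{sec-height}

Throughout this section $\Sigma$ is a Killing graph with $u=0$ on $\partial\Omega$ and $H_\psi=-h$, where $h>0$ is constant. We put
\[
v=\langle Y,\CN\rangle=\frac1W,\qquad p=\langle\nabla^M\psi,\CN\rangle,\qquad X=-\frac{\nabla^Pu}{W}.
\]
Thus $0<v\le e^{-\psi}$ and $|X|<1$. Extending $\CN$ along the flow of $Y$, we have $-nH=\div^M\CN=\div^P_\psi X$. Since $p=\langle\nabla^P\psi,X\rangle$, the equation $H_\psi=-h$ becomes
\begin{equation}\label{pde}
\div^P_{2\psi}X=nh .
\end{equation}

\subsection{Basic identities and the spectral gap}
Let $AZ=\nabla^M_Z\CN$ for $Z$ tangent to $\Sigma$, so that $\tr A=-nH=nh+p$. The formulas of \cite[Section 2.1]{ILPS}, for the weight $\psi$ and constant $H_\psi$, read
\begin{align}
\Delta^\Sigma_\psi u&=-(nh+2p)\,e^{2\psi}v,\label{lap-u}\\
\Delta^\Sigma_\psi v&=-\big(|A|^2+\Ric^M_\psi(\CN,\CN)\big)v .\label{lap-v}
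\end{align}

\begin{proposition}\label{prop-sub}
If $\psi\le0$ on $\Omega$ and {\rm(c)} holds, then $hu-F(v)$ is $\psi$-subharmonic on $\Sigma$.
\end{proposition}

\begin{proof}
We have $h(nh+2p)\le(nh+p)^2/n\le|A|^2$. So \eqref{lap-u} gives
\[
\Delta^\Sigma_\psi(hu)\ge-e^{2\psi}|A|^2v .
\]
The function $F$ is $C^1$, and $F'(\tau)=\min\{1,\tau^{-2}\}$ is positive, Lipschitz and non-increasing. Hence, by \eqref{lap-v} and (c),
\[
\Delta^\Sigma_\psi F(v)\le F'(v)\Delta^\Sigma_\psi v\le-F'(v)|A|^2v
\]
in the weak sense. Finally $F'(v)\ge e^{2\psi}$, because $e^{2\psi}\le1$ and $e^{2\psi}\le v^{-2}$. Subtracting the two displayed inequalities proves the claim.
\end{proof}

The next inequality requires no bound on $\psi$ or on its derivatives.

\begin{proposition}\label{prop-gap}
At every point of $\Sigma$,
\begin{equation}\label{key}
nh\le\sqrt{n+3}\,|A|+\tfrac12|\nabla^\Sigma\log v| .
\end{equation}
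Consequently, if {\rm(c)} holds, $\Sigma_\psi$ has spectral gap $\beta_n^2h^2/4$.
\end{proposition}

\begin{proof}
In the warped product $M$, every vector $Z$ satisfies
\[
\nabla^M_ZY=-\langle Z,\nabla^M\psi\rangle Y+\langle Z,Y\rangle\nabla^M\psi .
\]
Write the unit vector $e^\psi Y$ as $T+\theta\CN$, where $T$ is tangent to $\Sigma$ and $\theta=e^\psi v$. Then
\[
|T|^2=1-\theta^2,\qquad\langle T,Y\rangle=e^{-\psi}(1-\theta^2),\qquad\langle T,\nabla^M\psi\rangle=-\theta p,
\]
the last because $Y(\psi)=0$. It follows that $\langle\nabla^M_TY,\CN\rangle=\theta pv+e^{-\psi}(1-\theta^2)p=e^{-\psi}p$. Therefore
\[
T(v)=\langle\nabla^M_TY,\CN\rangle+\langle Y,AT\rangle=e^{-\psi}\big(p+\langle AT,T\rangle\big).
\]
We use this to eliminate $p$ from $nh=\tr A-p$, and obtain
\[
nh=\langle A,\mathrm{Id}+T\otimes T\rangle-\theta\,T(\log v).
\]
Now $|\mathrm{Id}+T\otimes T|^2=n-1+(1+|T|^2)^2\le n+3$ and $\theta|T|\le\frac12$. This proves \eqref{key}.

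Set $q=\sqrt{4n+13}$ and $\kappa=1/(1+q)$, so that $n+3+\frac1{4\kappa}=\frac{q(1+q)}4$. By \eqref{lap-v}, (c), \eqref{key} and the Cauchy-Schwarz inequality,
\[
-\frac{\Delta^\Sigma_\psi v}{v}+\kappa|\nabla^\Sigma\log v|^2\ge|A|^2+\kappa|\nabla^\Sigma\log v|^2\ge\frac{4n^2h^2}{q(1+q)} .
\]
Lemma \ref{lem-barta} gives the spectral gap $4n^2h^2/(1+q)^2=\beta_n^2h^2/4$.
\end{proof}

\subsection{Weighted volume growth}
Let $r=\mathrm{dist}_P(o,\cdot)$ and $V(R)=\vol_{2\psi}(\Omega\cap B^P_R(o))$. Since $P$ is complete and $u$ vanishes continuously on $\partial\Omega$,
\begin{equation}\label{compact}
\{x\in\Omega:\ |u(x)|\ge\eps,\ r(x)\le R\}\quad\text{is compact for all }\eps,R>0 .
\end{equation}
This justifies the integrations by parts below. The first lemma is a truncated version of the volume estimates in \cite{LW2,IPS,ILPS}.

\begin{lemma}\label{lem-vol}
If $\psi\le0$ on $\Omega$, then for all $\eps,R>0$
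\[
\vol_\psi\big(\Sigma\cap\{r<R,\ \eps<u<R\}\big)\le\big(1+(nh+1)R\big)V(R+1).
\]
\end{lemma}

\begin{proof}
Let $\chi=\min\{(u-\eps)_+,R\}$ and $\eta=\min\{(R+1-r)_+,1\}$. Integrating $\div^P_{2\psi}(\eta\chi X)$ and using \eqref{pde}, we find
\[
\int_{\{\eps<u<R+\eps\}}\eta\,\frac{|\nabla^Pu|^2}{W}\,\dd P_{2\psi}=\int_\Omega\chi\big(nh\eta+\langle X,\nabla^P\eta\rangle\big)\dd P_{2\psi}\le(nh+1)R\,V(R+1).
\]
The conclusion follows because $\dd\Sigma_\psi=W\dd P_{2\psi}$ and
\[
W=\frac{e^{2\psi}}W+\frac{|\nabla^Pu|^2}{W}\le1+\frac{|\nabla^Pu|^2}{W}.\qedhere
\]
\end{proof}

The sign of $u$ is determined by a standard flux argument, with no curvature assumption.

\begin{lemma}\label{lem-sign}
If $\liminf_{R\to+\infty}R^{-1}\log V(R)<nh$, then $u\ge0$.
\end{lemma}

\begin{proof}
Suppose that $u<-\eps<0$ somewhere, and let $\chi=\min\{(-u-\eps)_+,1\}$. Then $\langle X,\nabla^P\chi\rangle\ge0$. Take $0<a<nh$ and $\eta=\eta_{a,R}(r)$. Integrating $\div^P_{2\psi}(\eta\chi X)$ gives
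\[
nh\int_\Omega\eta\chi\,\dd P_{2\psi}\le\int_\Omega\chi|\nabla^P\eta|\,\dd P_{2\psi},
\]
and hence
\[
(nh-a)\int_{\Omega\cap\{r\le R-1\}}e^{-ar}\chi\,\dd P_{2\psi}\le e^{-a(R-1)}V(R).
\]
The left hand side is non-decreasing and eventually positive. So $\liminf R^{-1}\log V(R)\ge a$ for every $a<nh$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thA} and Corollary \ref{corB}}

\begin{proof}[Proof (of Theorem \ref{thA})]
Replacing $Y$ by $e^{\psi^*}Y$ changes $\psi$, $u$ and $v$ into $\psi-\psi^*$, $e^{-\psi^*}u$ and $e^{\psi^*}v$. It does not affect $H_\psi$, (b) or (c). We may therefore assume that $\psi^*=0$. Since $\beta_n<n$, Lemma \ref{lem-sign} shows that $u\ge0$.

Suppose that $hu>F(v)$ at some point. For small $\eps>0$, the function
\[
\varphi=h(u-\eps)-F(v)
\]
is then positive somewhere, and it is $\psi$-subharmonic by Proposition \ref{prop-sub}. Let $\varrho=\max\{r,u\}$. The projection $M\to P$ does not increase lengths, and $|\nabla^\Sigma u|\le|\nabla^Ms|=e^\psi\le1$. Thus $|\nabla^\Sigma\varrho|\le1$.

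We have $u>\eps$ wherever $\varphi>0$, so $\mathrm{supp}\,\varphi_+\cap\{\varrho\le R\}$ is compact by \eqref{compact}. Propositions \ref{prop-growth} and \ref{prop-gap} yield
\[
\liminf_{R\to+\infty}\frac1R\log\int_{\{\varrho<R\}}\varphi_+^2\,\dd\Sigma_\psi\ge\beta_nh .
\]
On the other hand, $\varphi_+\le hR$ on $\{\varrho<R\}$, and Lemma \ref{lem-vol} gives
\[
\int_{\{\varrho<R\}}\varphi_+^2\,\dd\Sigma_\psi\le h^2R^2\big(1+(nh+1)R\big)V(R+1).
\]
Together these contradict (b). Hence $hu\le F(v)$, which is \eqref{angle}. Since $v\le e^{-\psi}$ and $e^{-\psi}\ge1$, we conclude that $hu\le F(e^{-\psi})=2-e^\psi$. This is \eqref{new}.
\end{proof}

We need two facts for the corollary. By the curvature formulas for warped products, if $Z$ is tangent to $P$ then $\Ric^M_\psi(Z,Y)=0$ and
\begin{equation}\label{ric}
\Ric^M_\psi(Z,Z)=\big(\Ric^P+2\,\Hess^P\psi-\dd\psi\otimes\dd\psi\big)(Z,Z),\qquad e^{2\psi}\Ric^M_\psi(Y,Y)=\Delta^P_{2\psi}\psi .
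\end{equation}
The weighted Bishop-Gromov theorem, \cite{Qi}, states that if $\Ric^P+\Hess^Pf-\frac1m\dd f\otimes\dd f\ge0$ on $B^P_{R_0}(x)$, then $R^{-(n+m)}\vol_f(B^P_R(x))$ is non-increasing on $(0,R_0)$. Taking $f=2\psi$ and $m=4$, we see that
\begin{equation}\label{BG}
R^{-(n+4)}\vol_{2\psi}(B^P_R(x))\ \text{ is non-increasing on }(0,R_0)
\end{equation}
whenever $\Ric^M_\psi\ge0$ on $B^P_{R_0}(x)\times\R$.

\begin{proof}[Proof (of Corollary \ref{corB})]
By \eqref{BG}, $V(R)=O(R^{n+4})$. So (b) holds and Theorem \ref{thA} applies. The last assertion is the case $\psi\equiv0$ of \eqref{new}.
\end{proof}

Inequality \eqref{angle} is also a gradient estimate. Integrating it lowers the factor $2$ when the whole Bakry-\'Emery tensor is non-negative.

\begin{proposition}\label{prop-full}
In Theorem \ref{thA}, assume in addition that $\Ric^M_\psi\ge0$ on $\Omega\times\R$. Then
\[
u\le\big(2-e^{-\frac12-\frac4n}\big)\frac{e^{\psi^*}}{|H_\psi|}.
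\]
\end{proposition}

\begin{proof}
Again let $\psi^*=0$. Fix $x\in\Omega$, and put $d=\mathrm{dist}_P(x,\partial\Omega)$ and $V_x(R)=\vol_{2\psi}(B^P_R(x))$. For $R<R'<d$, we test \eqref{pde} against the linear radial cut-off between $R$ and $R'$. With \eqref{BG} this gives
\[
nh\,V_x(R)\le\frac{V_x(R')-V_x(R)}{R'-R}\le\frac{(R'/R)^{n+4}-1}{R'-R}\,V_x(R).
\]
Letting $R'\to R$ and then $R\to d$, we get $hd\le1+4/n$.

Let $G(\tau)=\int_0^\tau F^{-1}$ for $0\le\tau<2$. By \eqref{angle}, $F^{-1}(hu)|\nabla^Pu|\le v|\nabla^Pu|<1$, so $|\nabla^PG(hu)|\le h$. Integrating along a shortest geodesic from $x$ to $\partial\Omega$ gives $G(hu(x))\le1+4/n$. It remains to note that $G(\tau)=\frac12-\log(2-\tau)$ for $\tau\ge1$.
\end{proof}

\section{Sharpness in model manifolds and warped products}\label{sec-ex}

The first two families of examples use the rotationally symmetric setting of \cite[Section 3]{ILPS}. Let $P=\R^n$ with metric $\dd r^2+\xi(r)^2\g_{\mathbb S^{n-1}}$, and let $\psi=\psi(r)$. Here $\xi$ is smooth and odd, $\xi'(0)=1$, $\xi>0$ for $r>0$, and $\psi$ is smooth and even. Data given on a bounded interval are extended arbitrarily within this class; the resulting manifold is complete.

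By \eqref{ric}, the eigenvalues of $\Ric^M_\psi$ in the radial, spherical and vertical directions are
\begin{align*}
\CR_1&=-(n-1)\frac{\xi''}{\xi}+2\psi''-\psi'^2,\\
\CR_2&=-\frac{\xi''}\xi+(n-2)\frac{1-\xi'^2}{\xi^2}+2\psi'\frac{\xi'}\xi,\\
\CR_3&=\psi''+(n-1)\psi'\frac{\xi'}\xi-2\psi'^2 .
\end{align*}
Put $J=e^{-2\psi}\xi^{n-1}$. For $X=\sigma(r)\partial_r$, equation \eqref{pde} reads
\begin{equation}\label{ode}
(J\sigma)'=nhJ,\qquad\sigma(0)=0 .
\end{equation}
If $\sigma<1$ on $[0,r_0]$, then
\begin{equation}\label{profile}
u(r)=\int_r^{r_0}\frac{e^{\psi}\sigma}{\sqrt{1-\sigma^2}}
\end{equation}
defines a smooth Killing graph over the closed ball of radius $r_0$, with $H_\psi=-h$ and zero boundary values.

\subsection{The exponent}
We make $|Y|$ large near the pole, and almost constant at the scale of the graph.

\begin{proof}[Proof (of Theorem \ref{thC}(i))]
We shall choose $\psi$ with $\psi(0)=-t$ and $\psi'>0$ for $r>0$. Define $\xi$ by $\xi(0)=0$ and $\xi'=e^{-3(\psi+t)}$. Then $\xi''\le0<\xi'\le1$, so $\CR_2\ge0$. In terms of
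\[
\alpha=r\psi',\qquad\ell=r\alpha'/\alpha,\qquad\gamma=r\xi'/\xi,
\]
the other two eigenvalues are given by
\begin{equation}\label{brackets}
r^2\CR_1=\alpha\big[3(n-1)\gamma+2\ell-2-\alpha\big],\qquad r^2\CR_3=\alpha\big[(n-1)\gamma+\ell-1-2\alpha\big].
\end{equation}
Integrating $(r\xi')'=(1-3\alpha)\xi'$ shows that $1-3\max_{[0,r]}\alpha\le\gamma(r)\le1$.

If $n\ge3$, take $\psi=-t(1+r^2)^{-\delta}$. Then $\alpha\le2t\delta$ and $\ell\ge-2\delta$. Both brackets in \eqref{brackets} are positive for all $r$ once $\delta>0$ is fixed small enough. As $r\to+\infty$ we have $\psi\to0$, $\alpha\to0$ and $\xi'\to e^{-3t}$, so $\gamma\to1$. In this case $R$ will be a parameter tending to $+\infty$.

If $n=2$, take
\[
\psi=-t-\frac15\log\Big(1-\frac{\log(1+r^2)}L\Big)\qquad\text{on }[0,R],
\]
where $R$ is determined by $\psi(R)=0$, and $L$ is a parameter tending to $+\infty$. Here
\[
\alpha=\frac{2r^2}{5(1+r^2)(L-\log(1+r^2))}\le\frac{e^{5t}}L,\qquad\ell=\frac2{1+r^2}+5\alpha .
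\]
Since $\alpha$ is increasing, $\gamma\ge1-3\alpha$. Both brackets in \eqref{brackets} are again positive.

In either case, as the parameter tends to infinity, $\psi\to0$, $\alpha\to0$ and $\gamma\to1$ uniformly on $[x_0R,R]$ for each $x_0\in(0,1)$. Moreover $rJ'/J=(n-1)\gamma-2\alpha$, which we may assume positive on $(0,R]$. Hence $J$ is increasing, and $J(xR)/J(R)\to x^{n-1}$ locally uniformly for $x\in(0,1]$. With $h=1/R$, the solution of \eqref{ode} satisfies
\[
\sigma(xR)=n\int_0^x\frac{J(yR)}{J(xR)}\,\dd y\longrightarrow x .
\]
The convergence is uniform on $[0,1]$, because $\sigma(xR)\le nx$. Fix $a\in(0,1)$ and let $r_0=aR$. The graph \eqref{profile} is eventually defined, $\osc_\Omega\psi\le t$, and
\[
h\,u(0)e^{-\psi(0)}\longrightarrow e^t\int_0^a\frac{x\,\dd x}{\sqrt{1-x^2}}=e^t\big(1-\sqrt{1-a^2}\big).
\]
It suffices to choose $a$ close to $1$.
\end{proof}

\subsection{The constant}
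Now we prescribe the graph first and then solve for the metric. The graph has a long, gentle slope, along which $|Y|$ decreases, followed by almost a hemisphere.

\begin{proof}[Proof (of Theorem \ref{thC}(ii))]
Let $h=1$. Given a Lipschitz function $\sigma:[0,r_0]\to[0,1)$ with $\sigma'\le1$, and a number $\Lambda\ge1$, define
\[
\psi(r)=\frac12\log\frac{1-\sigma(r)^2}{1-\sigma(r_0)^2}-\Lambda\int_r^{r_0}\frac{\sigma}{1-\sigma^2},\qquad\text{so that}\quad\psi'=\frac{(\Lambda-\sigma')\sigma}{1-\sigma^2}\ge0 .
\]
Define $u$ by \eqref{profile}. The numbers $\osc\,\psi=-\psi(0)$ and $u(0)$ depend continuously on $(\sigma,\Lambda)\in C^0[0,r_0]\times\R$.

Fix $t'\in(0,t)$ and a small $\delta>0$. First take $\Lambda=1$ and the following piecewise linear $\sigma$. It rises with slope $1$ from $0$ to $\delta$, stays constant on an interval of length $t'(1-\delta^2)/\delta$, and then rises with slope $1$ to $1-\delta=\sigma(r_0)$. On these three intervals $\psi$ equals $-t'$, increases linearly to $0$, and equals $0$, respectively. The last two intervals give
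\[
u(0)\ge\sqrt{1-\delta^2}\,(1-e^{-t'})+\sqrt{1-\delta^2}-\sqrt{1-(1-\delta)^2}.
\]
The right hand side tends to $2-e^{-t'}$ as $\delta\to0$. So we can choose $t'$ and $\delta$ such that
\begin{equation}\label{goal}
\osc\,\psi<t,\qquad u(0)e^{-\psi(0)}>2e^t-1-\eps .
\end{equation}
By continuity, \eqref{goal} persists if we mollify $\sigma$ near its two corners and take $\Lambda$ slightly larger than $1$. We fix such data. They do not depend on $n$.

Next define $\xi$ by
\[
(n-1)\frac{\xi'}\xi-2\psi'=m:=\frac{n-\sigma'}{\sigma},\qquad\xi'(0)=1 .
\]
Near $0$ we have $\sigma=r$, so $\psi$ is smooth and even there, and $\xi=re^{2(\psi-\psi(0))/(n-1)}$ is smooth and odd. Since $J'/J=m$, equation \eqref{ode} holds. Moreover
\[
\CR_1=-m'-\frac{(m+2\psi')^2}{n-1}-\psi'^2,\qquad\CR_3=\psi''+m\psi' .
\]
As $\Ric^M_\psi(\CN,\CN)=\sigma^2\CR_1+(1-\sigma^2)\CR_3$, we obtain
\begin{align*}
\Ric^M_\psi(\CN,\CN)&=(n-\sigma')\Lambda-\frac{(n-\sigma'+2\sigma\psi')^2}{n-1}+\sigma\sigma''-\sigma^2\psi'^2+(1-\sigma^2)\psi''\\
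&=n(\Lambda-1)+O(1)
\end{align*}
uniformly on $[0,r_0]$ as $n\to\infty$. Thus (c) holds for all large $n$.
\end{proof}

\subsection{The volume growth}
The last example lies in a tube around a hyperbolic plane and rises with a Busemann function. The stable tubes in hyperbolic spaces of large dimension, \cite{Wa}, are a related phenomenon.

\begin{proof}[Proof (of Theorem \ref{thC}(iii))]
Let $k=n-2$ and fix $0<c'<c<\frac14$. Choose a smooth function $\phi\ge c'$ on $[0,+\infty)$ which equals $1+c-r^2$ near $[0,1]$. Let $P=\R^k\times\mathbb H^2$ with the complete metric
\[
|\dd z|^2+f(r)^2\g_{\mathbb H^2},\qquad r=|z|,\quad f=\sqrt{\phi/k}.
\]
Its Ricci tensor has no mixed terms. It equals $-2f^{-1}\Hess f$ on $\R^k$ and $-(1+\frac12\Delta f^2)\g_{\mathbb H^2}$ on $\mathbb H^2$, where the derivatives are Euclidean. Near $\{r\le1\}$, $f$ is concave and $\Delta f^2=-2$. So $\Ric^P\ge0$ there.

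Let $b$ be a Busemann function on $\mathbb H^2$, with $|\nabla b|=1$ and $\Delta b=1$. We look for a solution of the form $u=b+w(r)$ on $\{r<1\}$. Put $\sigma=-w'/W$, that is,
\begin{equation}\label{wprime}
-w'=\sqrt{1+f^{-2}}\,\frac{\sigma}{\sqrt{1-\sigma^2}} .
\end{equation}
Equation \eqref{pde}, with $\psi\equiv0$, becomes
\begin{equation}\label{ode2}
\sigma'+m\sigma=nh+\mu\sqrt{1-\sigma^2},\qquad m=\frac{k-1}r-\frac{2r}{1+c-r^2},\quad\mu=\frac1{f\sqrt{1+f^2}} .
\end{equation}
The function $m$ is strictly decreasing on $(0,1]$. We choose $nh=m(1)=k-1-2/c$. Then $h\to1$ as $n\to\infty$, and we assume $n$ so large that $h>0$.

With $J=r^{k-1}f^2$, write \eqref{ode2} as
\[
\sigma(r)=\frac1{J(r)}\int_0^rJ\big(nh+\mu\sqrt{1-\sigma^2}\big).
\]
The contraction principle gives a solution near $r=0$, with $\sigma=O(r)$ and $\sigma'$ bounded. The corresponding $u$ is $C^{1,1}$ across $\{r=0\}$, hence smooth by elliptic regularity. The integral equation shows that $\sigma$ stays positive for $r>0$. It cannot first reach $1$ at some $r_1<1$, since its derivative there would be $m(1)-m(r_1)<0$. So $\sigma$ extends to $[0,1)$ with $\sigma<1$.

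We claim that $w(r)\to-\infty$ as $r\to1$, provided $n$ is large. Let $a=\sqrt k$, $y=1-r$ and $I=[1-\frac\pi{2a},1)$. As $n\to\infty$,
\[
Q:=\sup_I|m'|=k(1+o(1)),\qquad\inf_I\mu=\sqrt{k/c}\,(1+o(1)).
\]
Since $c<\frac14$, we have $a+Q/a<\mu$ on $I$ for large $n$. On $I$, the function $\sigma_0=\cos(ay)$ then satisfies
\[
\sigma_0'+m\sigma_0-nh\le a\sin(ay)+Qy\cos(ay)\le\Big(a+\frac Qa\Big)\sin(ay)<\mu\sqrt{1-\sigma_0^2}.
\]
At the left end of $I$ we have $\sigma>0=\sigma_0$. At a first point where $\sigma=\sigma_0$ we would have $\sigma'>\sigma_0'$, which is impossible. Thus $\sigma>\sigma_0$ on $I$, and \eqref{wprime} gives $-w'\ge\cot(ay)$. This proves the claim.

Let $\Omega=\{r<1,\ b+w(r)>0\}$, a connected open set. By the claim, $\bar\Omega\subset\{r<1\}$. Hence $u=0$ on $\partial\Omega$, and $\partial\Omega$ is smooth because $\nabla^Pu\ne0$. The function $u$ is unbounded above, since $b$ is.

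Finally, the projection $P\to\mathbb H^2$ is $\sqrt{k/c'}$-Lipschitz and $\Omega\subset\{r<1\}$. Therefore
\[
\vol\big(\Omega\cap B^P_R(o)\big)=O\big(e^{R\sqrt{k/c'}}\big).
\]
As $n\to\infty$, the ratio of $\sqrt{k/c'}$ to $\beta_nh$ tends to $1/(2\sqrt{c'})$. This is less than $1+\eps$ if $c'$ was chosen close enough to $\frac14$.
\end{proof}

\begin{remark}
\rm
Let $c_n$ be the least constant such that $|H_\psi|\,ue^{-\psi}\le c_n\,e^{\osc_\Omega\psi}$ for all $n$-dimensional graphs as in Proposition \ref{prop-full}. That proposition and Theorem \ref{thC}(i) give
\[
1\le c_n\le2-e^{-\frac12-\frac4n}.
\]
We expect that $c_n=1$, but have not proved it. By Theorem \ref{thC}(ii), a proof valid in all dimensions must use more of the curvature than the component $\Ric^M_\psi(\CN,\CN)$.
\end{remark}

\end{document}
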